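\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bb}{\mathcal{B}_b(E)}
\newcommand{\Cc}{\mathcal{C}[0,\infty)}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\allowdisplaybreaks

\title{\bf Necessary and sufficient conditions for the fluctuations of weighted occupation times of supercritical superprocesses}
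\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical superprocess with non-local branching whose mean semigroup has a Perron--Frobenius triplet $(\lambda_1,\varphi,\tp)$, and let $W=\lim \e^{-\lambda_1t}\langle\varphi,X_t\rangle$. For bounded measurable $f$ we study
$Z_t=\int_0^t\langle f,X_s\rangle\ud s-\lambda_1^{-1}\e^{\lambda_1t}\langle f,\tp\rangle W$.
Under a second moment condition we prove a Lindeberg--Feller theorem that applies to every such $f$. Divided by its standard deviation under $\pp_{\tp}$, the variable $Z_t$ converges to $\sqrt W$ times a standard normal variable, uniformly in the starting point, if and only if its normalised mean tends to zero uniformly and an explicit Lindeberg condition holds. The Lindeberg condition is redundant under an $L^2\log L$ assumption, and the power of the logarithm cannot be lowered. We also prove functional limit theorems. They contain the three theorems of Yang (2026), without the fourth moment and fine continuity assumptions made there, and extend them to infinite variance branching, with stable limits. Finally, we show that a finite second moment is necessary for the classical normalisation $\e^{\lambda_1t/2}$ when $\langle f,\tp\rangle\neq0$.
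\end{abstract}

\section{Introduction}

The occupation measure $Y_t=\int_0^tX_s\,\ud s$ of a superprocess $X$ has a fluctuation theory going back to Iscoe \cite{Iscoe}, who treated critical branching. In the supercritical case most of the literature concerns $\langle f,X_t\rangle$. For finitely many types, Kesten and Stigum \cite{KS} and Athreya \cite{Ath} found three regimes, according to the position of the spectrum relative to $\lambda_1/2$, and Janson \cite{Jan} proved functional versions. Ren, Song and Zhang \cite{RSZ15,RSZ17} obtained the three regimes for superprocesses with local branching and a compact symmetric mean semigroup. Non-local branching was treated in \cite{CZ,DH} for particle systems and in \cite{Yang25} for superprocesses. Each of the last three papers uses a fourth moment condition for some or all of its Gaussian limit theorems.

The closest work to ours is Yang \cite{Yang26}, which studies $\langle f,Y_t\rangle$ in the supercritical case. It assumes a Perron--Frobenius condition (H2) on the mean semigroup $T_t$, a second moment condition (M2), and a fine continuity condition (H1) on the branching mechanism. Write $\tilde f=f-\langle f,\tp\rangle\varphi$. Functional limit theorems are proved there in three cases:
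\begin{itemize}
\item $T_t\tilde f$ grows at an exponential rate strictly below $\lambda_1/2$;
\item $t^{-r}\e^{-\lambda_1t/2}T_t\tilde f$ converges uniformly, and a fourth moment condition (M4) holds;
\item $t^{-r}\e^{-\lambda t}T_t\tilde f$ converges uniformly for some $\lambda>\lambda_1/2$.
\end{itemize}
These cases do not give the fluctuations of every test function. Already with three types, a non-real eigenvalue with real part $\lambda_1/2$ produces functions for which they yield only the limit zero.

We replace these hypotheses on $f$ by a necessary and sufficient condition (Theorem \ref{them1}) and give its functional form (Theorem \ref{them2}). Neither (H1) nor (M4) is used anywhere. We then relax (M2). The three functional limit theorems hold for branching in the domain of normal attraction of a $p$-stable law, $1<p\le2$, with threshold $\lambda_1/p$ (Theorem \ref{them3}). Under only a uniform $L\log L$ condition, the central limit theorem under $\pp_{\tp}$ at scale $\e^{\lambda_1t/2}$ holds exactly when its variance is finite (Theorem \ref{them4}).

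The rest of this section contains the model, the assumptions, the results and a discussion of the method. Section \ref{sec2} gives estimates for a class of martingales and a law of large numbers. The main results are proved in Section \ref{sec3}. The appendix contains the proof of a Dynkin-type formula and a counterexample.

\medskip
\noindent\textit{Notation:} $\Bb$ is the space of bounded real Borel functions on $E$, with supremum norm $\|\cdot\|$, and $\mathcal M(E)$ is the space of finite measures. We write $\mu(h)=\langle h,\mu\rangle$, and $\pp_\mu[\cdot]$ for expectation. Uniform convergence is denoted by $\rightrightarrows$, and ``b.p.'' means boundedly and pointwise. Time integrals of supremum norms are upper integrals. Constants $c$ may change from line to line, and depend on the initial measure $\mu$ only through an upper bound for $\mu(1)$. The space $\Cc$ carries the local uniform topology. We say that $V_t\to V$ \emph{stably} if $(\zeta,V_t)\to(\zeta,V)$ in law for every real random variable $\zeta$ determined by $X$. All Gaussian and stable variables appearing in limits are independent of $X$.

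\subsection{Non-local branching superprocess}

Let $(P_t)$ be the semigroup of a Borel right process on a Lusin space $E$, and let
\[
\psi(x,h)=a(x)h(x)+b(x)h(x)^2-\eta(x,h)+\int\big(\e^{-\nu(h)}-1+\nu(\{x\})h(x)\big)H(x,\ud\nu).
\]
Here $a,b\in\Bb$, $b\ge0$, and $\eta$ is a bounded kernel on $E$. The kernel $H$ goes from $E$ to $\mathcal M(E)\setminus\{0\}$, and $\int(\nu(1)\wedge\nu(1)^2+\nu_x(1))H(x,\ud\nu)$ is bounded, where $\nu_x$ is the restriction of $\nu$ to $E\setminus\{x\}$. Let $(X_t,\F_t,\pp_\mu)$ be a Borel right realisation of the $(P_t,\psi)$-superprocess \cite[Theorem 5.12]{Li}.

\subsection{Weighted occupation times and related functionals}

We use two facts from \cite[Corollary 5.17 and Proposition 2.27]{Li}. First, for nonnegative $h,h'\in\Bb$,
\begin{equation}\label{laplace}
\pp_\mu\big[\e^{-X_t(h)-Y_t(h')}\big]=\e^{-\mu(U_t)},\qquad U_t=P_th+\int_0^tP_{t-s}\big(h'-\psi(\cdot,U_s)\big)\ud s,
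\end{equation}
with $U\ge0$ locally bounded. Second, $\pp_\mu[X_t(h)]=\mu(T_th)$, where $(T_t)$ is the locally bounded semigroup of kernels solving
\begin{equation}\label{mean}
T_th=P_th+\int_0^tP_{t-s}BT_sh\,\ud s,\qquad Bh(x):=-a(x)h(x)+\eta(x,h)+\int\nu_x(h)H(x,\ud\nu).
\end{equation}
Put $M_t[h]:=\int_0^tT_sh\,\ud s$, and for $h,h'\in\Bb$ and $\epsilon\geq0$ define
\begin{align*}
\vartheta[h,h'](x)&:=2b(x)h(x)h'(x)+\int\nu(h)\nu(h')H(x,\ud\nu),\qquad \vartheta[h]:=\vartheta[h,h]\in[0,\infty],\\
\chi[h](x)&:=-b(x)h(x)^2+\int\big(\e^{\ii\nu(h)}-1-\ii\nu(h)\big)H(x,\ud\nu),\\
\Phi(\epsilon)&:=\sup_{x\in E}\Big\{b(x)\epsilon^2+\int(\epsilon\nu(1))\wedge(\epsilon\nu(1))^2H(x,\ud\nu)\Big\}.
\end{align*}
The form $\vartheta[h,h']$ is used only when it is well defined, and is extended bilinearly to complex functions. We have
\begin{equation}\label{chi}
\re\chi[h]\le0,\qquad |\chi[h]|\le\tfrac12\vartheta[h],\qquad \|\chi[h]\|\le2\Phi(\|h\|).
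\end{equation}

\subsection{Assumptions and examples}

The following two conditions are in force throughout. The labels (H2) and (M2) are those of \cite{Yang26}.
\begin{description}
\item[(H2)] There are $\lambda_1>0$, a strictly positive $\varphi\in\Bb$ and a finite measure $\tp$ such that $\tp(\varphi)=1$, $T_t\varphi=\e^{\lambda_1t}\varphi$, $\tp T_t=\e^{\lambda_1t}\tp$, and $\sup_{\|h\|\le1}\|\e^{-\lambda_1t}T_th-\tp(h)\varphi\|\to0$ as $t\to\infty$.
\item[(L)] $\int_0^1\Phi(\epsilon)\epsilon^{-2}\ud\epsilon<\infty$.
\end{description}
The operators $h\mapsto\e^{-\lambda_1t}T_th-\tp(h)\varphi$ have the semigroup property, are locally bounded, and tend to zero in norm. Hence there is $\kappa>0$ such that
\begin{equation}\label{gap}
\|\e^{-\lambda_1t}T_th-\tp(h)\varphi\|\le c\,\e^{-\kappa t}\|h\|,\qquad t\ge0.
\end{equation}
For finite $E$, (L) is the Kesten--Stigum condition that $\int\nu(1)\log^+\nu(1)H(x,\ud\nu)$ be finite. Let $W$ be the limit of the martingale $W_t:=\e^{-\lambda_1t}X_t(\varphi)$, and put $\Psi[h]:=\tp(\chi[h])$. When stated, we assume one of the following, each of which implies (L).
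\begin{description}
\item[(M2)] $\sup_x\int\nu(1)^2H(x,\ud\nu)<\infty$.
\item[(D$_p$)] $1<p\le2$, $\Phi(\epsilon)=O(\epsilon^p)$ as $\epsilon\downarrow0$, and $\Psi_*[h]:=\lim_{\epsilon\downarrow0}\epsilon^{-p}\Psi[\epsilon h]$ exists for each $h\in\Bb$.
\end{description}
Condition (D$_2$) is equivalent to (M2), and then $\Psi_*[h]=-\frac12\tp(\vartheta[h])$.

\begin{example}
If the nonlinear part of $\psi$ is $k(x)h(x)^p$ with $0\le k\in\Bb$, then (D$_p$) holds with $\Psi_*[h]=\tp(k\,(-\ii h)^p)$. For a non-local example with $p<2$, let $H(x,\cdot)$ be the image of $1_{\{y>1\}}y^{-1-p}\ud y\,\Gamma(x,\ud\pi)$ under $(y,\pi)\mapsto y\pi$, where $\Gamma$ is a bounded kernel from $E$ to the probability measures on $E$. Examples satisfying (H2) are listed in \cite[Section 1.3]{Yang26}.
\end{example}

\subsection{Main results}\label{sec1.4}

Fix $f\in\Bb$. Under (D$_p$), and with $p=2$ under (M2), we allow the following centerings. Write $f=f_0+f_1$, where $f_1$ lies in a finite-dimensional space $\mathcal L\subset\Bb$ on which $T_t=\e^{tA}$, and all eigenvalues of $A$ have real part greater than $\lambda_1/p$. For $k\in\mathcal L$ the martingale $X_s(\e^{-sA}k)$ has an $L^1$ limit $\mathcal W(k)$; see Section \ref{sec2}. Define
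\[
Z_t:=Y_t(f)-\mathcal W(A^{-1}\e^{tA}f_1),\qquad
g_u:=\begin{cases}M_u[f_0]-A^{-1}f_1,&u\ge0,\\-A^{-1}\e^{uA}f_1,&u<0.\end{cases}
\]
The main case is the \emph{standard centering} $f_1=\tp(f)\varphi$, $f_0=\tilde f$, which makes sense under (L) alone. In that case
\[
Z_t=Y_t(f)-\lambda_1^{-1}\e^{\lambda_1t}\tp(f)W,
\]
and $\e^{-\lambda_1(t+s)}Z_{t+s}$ is the process $Z^{(t)}_s(f)$ of \cite{Yang26}. A larger space $\mathcal L$ gives the fluctuations around the leading terms of the third regime.

We shall see that $\pp_{\delta_x}[Z_t]=g_t(x)$, and that under (M2) the covariance of $Z$ under $\pp_{\tp}$ is
\[
C(t,t'):=\int_0^\infty\e^{\lambda_1s}\tp\big(\vartheta[g_{t-s},g_{t'-s}]\big)\ud s .
\]
Put $\sigma_t^2:=C(t,t)$. Then $\e^{-\lambda_1t}\sigma_t^2$ increases to
\[
\varsigma^2:=\int_\R\e^{-\lambda_1u}\tp(\vartheta[g_u])\,\ud u\in[0,\infty].
\]
A \emph{norming} is a function $\alpha_t=\e^{\lambda_1t/2}\ell(t)$ such that $\ell$ is positive and nondecreasing on $[0,\infty)$ and $\sigma_t=O(\alpha_t)$. Under (M2), if $\varsigma^2>0$, one may take $\alpha_t=\sigma_t$ for large $t$. Define a measure $\Lambda_t$ on $\R$ by
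\[
\int F\,\ud\Lambda_t:=\int_0^\infty\e^{\lambda_1s}\ud s\int\tp(\ud x)\int F\big(\nu(g_{t-s})/\alpha_t\big)H(x,\ud\nu).
\]
The Lindeberg condition is
\begin{equation}\tag{Lin}
\lim_{t\to\infty}\int_{|y|>\epsilon}y^2\Lambda_t(\ud y)=0\qquad\text{for every }\epsilon>0.
\end{equation}

\begin{theorem}\label{them1}
Assume {\rm(M2)}. Let $f\in\Bb$, let $\alpha$ be a norming, and put
\[
\Delta_t(x,\theta):=\pp_{\delta_x}\big[\e^{\ii\theta Z_t/\alpha_t}\big]-\pp_{\delta_x}\big[\e^{-\theta^2W\sigma_t^2/(2\alpha_t^2)}\big].
\]
\begin{description}
\item[(i)] $\sup_x|\Delta_t(x,\theta)|\to0$ for all $\theta\in\R$ if and only if $\|g_t\|=o(\alpha_t)$ and {\rm(Lin)} holds.
\item[(ii)] Suppose $\|g_t\|=O(\alpha_t)$. Then $\Delta_t(x,\theta)\to0$ for all $x$ and $\theta$ if and only if $g_t/\alpha_t\to0$ pointwise and {\rm(Lin)} holds.
\item[(iii)] If $g_t/\alpha_t\to0$ b.p., then each of the following implies {\rm(Lin)}:
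\begin{itemize}
\item[\rm(a)] $\int\tp(\ud x)\int\nu(1)^2\log^+\nu(1)\,H(x,\ud\nu)<\infty$;
\item[\rm(b)] $\int_0^t\e^{\lambda_1(t-u)}\|g_u\|^2\ud u=O(\alpha_t^2)$;
\item[\rm(c)] $\varsigma^2<\infty$.
\end{itemize}
\item[(iv)] For no $\gamma\in(0,1)$ can $\log^+$ be replaced by $(\log^+)^\gamma$ in {\rm(a)}, even if $\alpha_t=\sigma_t$ and $\|g_t\|=o(\sigma_t)$.
\end{description}
\end{theorem}

Thus, under (M2) and (a), and if $\varsigma^2>0$, the variable $Z_t/\sigma_t$ with the standard centering converges to $\sqrt W$ times a standard normal variable, uniformly in $x$, \emph{if and only if} $\|M_t[\tilde f]\|=o(\sigma_t)$.

\begin{theorem}\label{them2}
Assume {\rm(M2)}. Let $\alpha$ be a norming such that $g_t/\alpha_t\to0$ b.p.\ and {\rm(Lin)} holds. Then the following hold under $\pp_\mu$, for every $\mu\in\mathcal M(E)$.
\begin{description}
\item[(i)] Suppose $t_1^n,\dots,t_k^n\to\infty$ and the matrices $\big(C(t_i^n,t_j^n)/(\alpha_{t_i^n}\alpha_{t_j^n})\big)_{i,j}$ converge. Then $(Z_{t_j^n}/\alpha_{t_j^n})_{j\le k}\to\sqrt W\mathcal G$ stably, where $\mathcal G$ is a centered Gaussian vector with the limiting covariance.
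\item[(ii)] Suppose also that $\alpha_{t+1}=O(\alpha_t)$ and
\begin{equation}\label{T}
\|T_tf_0\|^2+\int_0^t\e^{\lambda_1(t-u)}\tp(\vartheta[T_uf_0])\,\ud u=O(\alpha_t^2).
\end{equation}
Every sequence $t_n\to\infty$ has a subsequence along which $C(t_n+s,t_n+s')/\alpha_{t_n}^2$ converges for all $s,s'\ge0$. Along any such sequence, $(Z_{t_n+s}/\alpha_{t_n})_{s\ge0}\to\sqrt W\mathcal G$ stably in $\Cc$, where $\mathcal G$ is a continuous centered Gaussian process with the limiting covariance.
\end{description}
\end{theorem}

The next theorem does not require a finite variance. We write $\hat g_u:=\e^{-\lambda_1u/p}g_u$, and $R$ denotes a continuous positive function on $[0,\infty)$ that is regularly varying at infinity with index $r$.

\begin{theorem}\label{them3}
Assume {\rm(D$_p$)}. The following hold under $\pp_\mu$ as $t\to\infty$, for every $\mu\in\mathcal M(E)$.
\begin{description}
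\item[(i)] If $\sum_{n\ge0}\e^{-\lambda_1n}\|T_nf_0\|^p<\infty$, then
\[
\big(\e^{-\lambda_1(t+s)/p}Z_{t+s}\big)_{s\ge0}\to W^{1/p}S\quad\text{stably in }\Cc.
\]
Here $S$ is a continuous stationary strictly $p$-stable process with
\[
\mathrm E\Big[\exp\Big(\ii\sum_j\theta_jS_{s_j}\Big)\Big]=\exp\int_\R\Psi_*\Big[\sum_j\theta_j\hat g_{s_j-u}\Big]\ud u.
\]
\item[(ii)] Suppose $\e^{-\lambda_1t/p}T_tf_0/R(t)\rightrightarrows f^*$ and $r>-1/p$. Let $L$ be the L\'evy process with $\mathrm E[\e^{\ii\theta L_1}]=\e^{\Psi_*[\theta f^*]}$, and put
\[
\Theta_s:=\frac p{\lambda_1}W^{1/p}\int_0^s(s-y)^r\ud L_y .
\]
Then $\big(\e^{-\lambda_1(t+s)/p}Z_{t+s}/(t^{1/p}R(t))\big)_{s\ge0}$ converges stably in $\Cc$ to the constant process $\Theta_1$. Moreover, $\big(\e^{-\lambda_1ts/p}Z_{ts}/(t^{1/p}R(t))\big)_{s>0}\to(\Theta_s)_{s>0}$ stably in finite-dimensional distributions.
\item[(iii)] Suppose $\e^{-\lambda t}T_tf_0/R(t)\rightrightarrows f^*$ with $\lambda>\lambda_1/p$. Then $\e^{-\lambda s}X_s(f^*)$ is a martingale with an $L^1$ limit $W^{f^*}$, and for every $N$,
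\[
\sup_{0\le s\le N}\Big|\frac{Z_{t+s}}{\e^{\lambda(t+s)}R(t)}-\frac{W^{f^*}}{\lambda}\Big|\to0\quad\text{in probability}.
\]
\end{description}
\end{theorem}

Take $p=2$, the standard centering, and $R(t)=(1+t)^r$ with $r\ge0$. Theorem \ref{them3} then gives the three functional limit theorems of \cite[Section 1.4]{Yang26} under (H2) and (M2) only. In part (ii), $\Theta_1$ is $\sqrt W$ times a normal variable of variance $4\tp(\vartheta[f^*])/(\lambda_1^2(1+2r))$. On the longer time scale, the constant limit is resolved into a Riemann--Liouville process.

\begin{theorem}\label{them4}
Assume only {\rm(H2)} and {\rm(L)}. Use the standard centering, and put $\hat g_u=\e^{-\lambda_1u/2}g_u$.
\begin{description}
\item[(i)] If $\varsigma^2<\infty$, then under $\pp_{\tp}$ the process $(\e^{-\lambda_1(t+s)/2}Z_{t+s})_{s\ge0}$ converges stably in finite-dimensional distributions to $\sqrt WS$. Here $S$ is centered Gaussian with covariance $\int_\R\tp(\vartheta[\hat g_{s-u},\hat g_{s'-u}])\ud u$. If also $\int_0^\infty\e^{-\lambda_1u}\tp(\vartheta[T_u\tilde f])\ud u<\infty$, the convergence holds in $\Cc$.
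\item[(ii)] If $\varsigma^2=\infty$, then for all $\mu\in\mathcal M(E)$ and all deterministic $z_t$, we have $\e^{-\lambda_1t/2}|Z_t-z_t|\to\infty$ in $\pp_\mu$-probability on $\{W>0\}$.
\end{description}
\end{theorem}

The range $u<0$ contributes $\lambda_1^{-3}\tp(f)^2\tp(\vartheta[\varphi])$ to $\varsigma^2$. So when $\tp(f)\ne0$, the condition $\tp(\vartheta[\varphi])<\infty$ is necessary even for tightness at scale $\e^{\lambda_1t/2}$. For an irreducible process with finitely many types, this condition is (M2).

\begin{corollary}\label{cor}
Assume {\rm(M2)}. Suppose $t^{-r}\e^{-\lambda_1t/2}T_tf_0-\sum_{j=1}^m\e^{\ii\omega_jt}h_j\rightrightarrows0$, where $r\ge0$, the $\omega_j$ are distinct reals, and the $h_j$ are bounded complex functions. Then under every $\pp_\mu$,
\[
\big(t^{-r-1/2}\e^{-\lambda_1(t+s)/2}Z_{t+s}\big)_{s\ge0}\to\sqrt W\mathcal G\quad\text{stably in }\Cc,
\]
where $\mathcal G$ is centered Gaussian with covariance
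\[
\frac1{1+2r}\sum_{j=1}^m\frac{\tp(\vartheta[h_j,\bar h_j])}{\omega_j^2+\lambda_1^2/4}\cos\big(\omega_j(s-s')\big).
\]
\end{corollary}

\begin{remark}
(i) Suppose $\Bb$ is the direct sum of a finite-dimensional space on which $T_t$ is a matrix exponential, and a space on which $T_t$ has norm $O(\e^{\beta_0t})$ with $\beta_0<\lambda_1/2$. This holds for finite $E$. Let $\mathcal L$ be the spectral subspace of the eigenvalues with real part above $\lambda_1/2$. By the Jordan decomposition, under (M2) \emph{every} $f\in\Bb$ then falls under Theorem \ref{them3}(i) or Corollary \ref{cor}.

(ii) The additional conditions for tightness in Theorems \ref{them2} and \ref{them4} are sufficient, and we do not claim that they are necessary. On the long time scale in Theorem \ref{them3}(ii) we prove only finite-dimensional convergence.
\end{remark}

\subsection{Heuristics and related literature}

Formally, $Z_t-\pp_\mu[Z_t]$ is the integral of $g_{t-s}$ against the branching noise at time $s$. The intensity of that noise is $X_s$, which is close to $W\e^{\lambda_1s}\tp$. If the earliest noise is negligible, the characteristic function of $Z_t/\alpha_t$ given $W$ should therefore be close to $\exp\big(W\int_0^\infty\e^{\lambda_1s}\Psi[\theta g_{t-s}/\alpha_t]\ud s\big)$. Lemma \ref{lem:exp} bounds the error by the error in the law of large numbers. Since the latter is integrable in time, the supremum norm of $g$ enters only through a bound on $\|g_t\|/\alpha_t$. No asymptotic form of $T_tf$ is needed.

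Comparing a characteristic function with its compensator is a classical route to martingale limit theorems; see \cite[Chapter VIII]{JS}. We derive the compensator from \eqref{laplace} rather than from a martingale measure, which is why (H1) is not needed. Martingale central limit theorems give mixed normal limits for multitype continuous-state processes in \cite{BPP}, and for Crump--Mode--Jagers processes in \cite{IKM,KKM}. The long time scale in the critical regime appears in \cite{Jan,DH}, as do oscillating Gaussian limits. Stable fluctuations go back to Heyde \cite{Heyde} for Galton--Watson processes. The three stable regimes, with threshold $\lambda_1/p$, were found for one-time functionals of branching and super Ornstein--Uhlenbeck processes in \cite{MM,RSSZ,RSSZ2}. The papers \cite{RSSZ,RSSZ2} also use a complex cumulant equation and the approximation of conditional characteristic functions. Their test functions may be unbounded and their motion does not satisfy (H2), so their results are not contained in ours.

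\section{Preliminaries}\label{sec2}

\subsection{Linear martingales}

Consider the following three martingales in $s\ge0$, each with a \emph{kernel} $G_s\in\Bb$:
\[
\begin{array}{ll}
Y_{s\wedge t}(h)+X_s(M_{(t-s)^+}[h]),&\qquad G_s=M_{(t-s)^+}[h];\\[2pt]
X_{s\wedge t}(T_{(t-s)^+}h),&\qquad G_s=1_{\{s<t\}}T_{t-s}h;\\[2pt]
X_s(\e^{-sA}k),&\qquad G_s=\e^{-sA}k.
\end{array}
\]
Here $t>0$, $h\in\Bb$, and $k$ lies in any finite-dimensional space on which $T_s=\e^{sA}$. A \emph{linear martingale} $\Xi$ is a finite linear combination of these, and its kernel $G$ is the same combination of the kernels. Note that $\Xi_0=\mu(G_0)$ under $\pp_\mu$.

\begin{lemma}\label{lem:dynkin}
For a linear martingale and $0\le u\le t<\infty$,
\begin{align}
\pp_\mu[\e^{\ii\Xi_t}\mid\F_u]&=\e^{\ii\Xi_u}+\int_u^t\pp_\mu\big[\e^{\ii\Xi_s}X_s(\chi[G_s])\mid\F_u\big]\ud s,\label{dynkin}\\
\pp_\mu[(\Xi_t-\Xi_u)^2]&=\int_u^t\mu(T_s\vartheta[G_s])\,\ud s\in[0,\infty].\label{var}
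\end{align}
\end{lemma}

The proof is in Appendix \ref{A1}. From \eqref{dynkin}, \eqref{chi} and \eqref{gap} we get
\begin{equation}\label{linear}
\big|\pp_\mu[\e^{\ii(\Xi_t-\Xi_u)}]-1\big|\le\int_u^t\mu(T_s|\chi[G_s]|)\,\ud s\le c\int_u^t\e^{\lambda_1s}\Phi(\|G_s\|)\,\ud s.
\end{equation}
If $\Xi_s\to\Xi_\infty$ in $L^1$, then \eqref{var} extends to $t=\infty$. Under (M2), \eqref{gap} then gives
\begin{equation}\label{varbound}
\pp_\mu[\Xi_\infty^2]\le c\int_0^\infty\e^{\lambda_1s}\tp(\vartheta[G_s])\,\ud s+c\sup_{s\ge0}\e^{\lambda_1s}\|G_s\|^2 .
\end{equation}
We also recall the truncation inequality
\begin{equation}\label{trunc}
\mathrm P(|V|>2/\theta)\le\theta^{-1}\int_{-\theta}^\theta\big|1-\mathrm E[\e^{\ii yV}]\big|\,\ud y,\qquad\theta>0.
\end{equation}

\begin{lemma}\label{lem:Lq}
Assume {\rm(D$_p$)} and let $1\le q<p$. Then
\[
\|\Xi_t-\Xi_u\|_{L^q(\pp_\mu)}\le cJ,\qquad J:=\Big(\int_u^t\e^{\lambda_1s}\|G_s\|^p\ud s\Big)^{1/p}+\sup_{u\le s\le t}\|G_s\|.
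\]
\end{lemma}
\begin{proof}
We have $\Phi(\epsilon)\le c(\epsilon^p+\epsilon^2)$ for all $\epsilon$. So \eqref{linear}, applied to $\theta\Xi$, gives the bound $c(|\theta J|^p+|\theta J|^2)$. By \eqref{trunc}, $\pp_\mu(|\Xi_t-\Xi_u|>yJ)\le cy^{-p}$ for $y\ge1$. Now integrate in $y$.
\end{proof}

In the setting of Section \ref{sec1.4} there is $\beta>\lambda_1/p$ with $\|\e^{-sA}k\|\le c\e^{-\beta s}\|k\|$ for $k\in\mathcal L$ and $s\ge0$. By Lemma \ref{lem:Lq}, $\mathcal W(k)$ exists in $L^q$. For the standard centering under (L), we use Lemma \ref{lem:lln} below instead. In either case $Z_t$ is the $L^1$ limit of a linear martingale with kernel $s\mapsto g_{t-s}$. This gives the formulae for the mean and covariance stated in Section \ref{sec1.4}.

Since $\mathcal W$ is linear on $\mathcal L$, the path $t\mapsto Z_t$ is absolutely continuous, with derivative
\[
\dot Z_t=X_t(f)-\mathcal W(\e^{tA}f_1).
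\]
This is the $L^1$ limit of a linear martingale with kernel $s\mapsto\dot g_{t-s}$, where $\dot g_u:=T_uf_0$ for $u>0$ and $\dot g_u:=-\e^{uA}f_1$ for $u\le0$. Also,
\begin{equation}\label{neg}
\|g_u\|+\|\dot g_u\|\le c\,\e^{\beta u},\qquad u\le0 .
\end{equation}

\subsection{A law of large numbers}

\begin{lemma}\label{lem:lln}
Put $\delta_\mu(t):=\sup_{\|h\|\le1}\pp_\mu\big[|\e^{-\lambda_1t}X_t(h)-\tp(h)W|\big]$. Then $\delta_\mu(t)\to0$, and $\pp_\mu[W]=\mu(\varphi)$. Under {\rm(D$_p$)}, $\delta_\mu(t)\le c\e^{-\kappa't}$ for some $\kappa'>0$.
\end{lemma}
\begin{proof}
The martingale $W_s$ has kernel $\e^{-\lambda_1s}\varphi$. By \eqref{linear} and (L), as $\theta\downarrow0$,
\[
\big|\pp_\mu[\e^{\ii\theta(W-W_0)}]-1\big|\le c\int_0^\infty\e^{\lambda_1s}\Phi(\theta\|\varphi\|\e^{-\lambda_1s})\,\ud s
=c\,\theta\int_0^{\theta\|\varphi\|}\frac{\Phi(y)}{y^2}\,\ud y=o(\theta).
\]
As $W$ is integrable by Fatou's lemma, $\pp_\mu[W]=W_0$. Hence $W_t\to W$ in $L^1$.

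Now let $\|h_t\|\le1$ be arbitrary, and put $\tilde h_t=h_t-\tp(h_t)\varphi$. By \eqref{gap}, the linear martingale ending at $\e^{-\lambda_1t}X_t(\tilde h_t)$ has kernel bounded by
\begin{equation}\label{llnker}
c\,\e^{-\lambda_1s}\e^{-\kappa(t-s)}1_{\{s<t\}} .
\end{equation}
Its mean tends to zero. By \eqref{linear}, (L) and dominated convergence, $\e^{-\lambda_1t}X_t(\tilde h_t)\to0$ in probability. Thus $\e^{-\lambda_1t}X_t(h_t)-\tp(h_t)W\to0$ in probability. For $h_t=1$ the means converge too, so Scheff\'e's lemma gives convergence in $L^1$. Since $|X_t(h_t)|\le X_t(1)$, uniform integrability gives $L^1$ convergence for every choice of $(h_t)$. This proves $\delta_\mu(t)\to0$.

Under (D$_p$), apply Lemma \ref{lem:Lq} with $q=1$ to the kernel \eqref{llnker} on $[0,t]$, and to $\e^{-\lambda_1s}\varphi$ on $[t,\infty)$. Both values of $J$ are exponentially small in $t$.
\end{proof}

\section{Proofs of the main results}\label{sec3}

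\subsection{Convergence of finite-dimensional distributions}

For a linear martingale with kernel $G$, put $I(u,t):=\int_u^t\e^{\lambda_1s}\Psi[G_s]\,\ud s$. Its real part is nonpositive.

\begin{lemma}\label{lem:exp}
For $0\le K\le t<\infty$,
\[
\pp_\mu\Big[\big|\pp_\mu[\e^{\ii\Xi_t}\mid\F_K]-\e^{\ii\Xi_K+W_KI(K,t)}\big|\Big]
\le\int_K^t\pp_\mu\Big[\big|X_s(\chi[G_s])-W_K\e^{\lambda_1s}\Psi[G_s]\big|\Big]\ud s .
\]
\end{lemma}
\begin{proof}
By \eqref{dynkin}, $s\mapsto\pp_\mu[\e^{\ii\Xi_s}\mid\F_K]$ has an absolutely continuous version on $[K,t]$. Its product with $\e^{W_KI(s,t)}$ has derivative
\[
\e^{W_KI(s,t)}\,\pp_\mu\Big[\e^{\ii\Xi_s}\big(X_s(\chi[G_s])-W_K\e^{\lambda_1s}\Psi[G_s]\big)\Bigm|\F_K\Big].
\]
The first factor has modulus at most one. Integrate over $[K,t]$ and take expectations.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\Xi^n$ be linear martingales with kernels $G^n$ and $L^1$ limits $\Xi^n_\infty$, and define $I_n$ from $G^n$ as above. Consider the following conditions.
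\begin{itemize}
\item[\rm(a)] $\sup_n\int_0^\infty\e^{\lambda_1s}|\Psi[G^n_s]|\,\ud s<\infty$.
\item[\rm(b)] For every $K$, $\pp_\mu[\e^{\ii\Xi^n_K}]\to1$ and $I_n(0,K)\to0$.
\item[\rm(c)] $\lim_{K\to\infty}\limsup_n\mathcal E_n(K)=0$, where
$\mathcal E_n(K):=\int_K^\infty\pp_\mu\big[|X_s(\chi[G^n_s])-W\e^{\lambda_1s}\Psi[G^n_s]|\big]\ud s$.
\end{itemize}
If they hold, then for every bounded $\zeta$ determined by $X$,
\begin{equation}\label{conv}
\pp_\mu\big[\zeta\big(\e^{\ii\Xi^n_\infty}-\e^{WI_n(0,\infty)}\big)\big]\to0 .
\end{equation}
Under {\rm(D$_p$)}, conditions {\rm(b)} and {\rm(c)} hold for every $\mu$ provided that
\begin{itemize}
\item[\rm(d)] $\|G^n_s\|\le c\e^{-\lambda_1s/p}$ for all $n$ and $s$, and $G^n_s(x)\to0$ for all $s$ and $x$.
\end{itemize}
If in addition to {\rm(a)} and {\rm(d)} we have $\|G^n_s\|\to0$ for each $s$, then \eqref{conv} with $\zeta=1$ is uniform over $\mu=\delta_x$, $x\in E$.
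\end{proposition}
\begin{proof}
Let $\zeta$ be $\F_K$-measurable with $|\zeta|\le1$. Let $t\to\infty$ in Lemma \ref{lem:exp}, and use that $|\e^z-\e^{z'}|\le|z-z'|$ on the left half-plane. By (a), the expression in \eqref{conv} has modulus at most
\[
\mathcal E_n(K)+c\,\pp_\mu[|W-W_K|]+\big(2|1-\pp_\mu[\e^{\ii\Xi^n_K}]|\big)^{1/2}+\mu(\varphi)|I_n(0,K)|.
\]
Letting $n\to\infty$ and then $K\to\infty$ proves \eqref{conv} for $\zeta$ measurable with respect to some $\F_{K_0}$. The general case follows by approximation in $L^1$.

Assume (D$_p$) and (d). Then $\e^{\lambda_1s}\|\chi[G^n_s]\|\le c$, so Lemma \ref{lem:lln} gives
\[
\mathcal E_n(K)\le c\int_K^\infty\delta_\mu(s)\,\ud s\le c\e^{-\kappa'K}.
\]
By dominated convergence, $\mu(G_0^n)\to0$ and $\chi[G^n_s]\to0$ b.p. So (b) follows from the first inequality in \eqref{linear}. If $\|G^n_s\|\to0$ for each $s$, use the second inequality in \eqref{linear} instead. All the bounds are then uniform over $\mu=\delta_x$.
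\end{proof}

Applying \eqref{conv} to all linear combinations of finitely many variables yields their stable convergence whenever the exponents $I_n(0,\infty)$ converge to a characteristic exponent.

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
Let $\alpha_t>0$ satisfy $\sup_{s\le N}\alpha_{t+s}=O(\alpha_t)$ for every $N$. Suppose that $Z_t/\alpha_t$ is tight as $t\to\infty$, and that $\|\dot Z_t\|_{L^q(\pp_\mu)}=O(\alpha_t)$ for some $q>1$. Then $(Z_{t_n+s}/\alpha_{t_n})_{s\ge0}$ is tight in $\Cc$ for every sequence $t_n\to\infty$.
\end{lemma}
\begin{proof}
For $s,s'\le N$, H\"older's inequality gives
\[
\frac{|Z_{t+s}-Z_{t+s'}|}{\alpha_t}\le|s-s'|^{1-1/q}\Big(\int_0^N|\dot Z_{t+u}/\alpha_t|^q\,\ud u\Big)^{1/q}.
\]
The last integral has bounded expectation for large $t$. Apply the Arzel\`a--Ascoli theorem.
\end{proof}

Suppose a tight sequence converges stably in finite-dimensional distributions to $W^{1/p}S$. Since $\pp_\mu(W>0)>0$ for $\mu\ne0$, the process $S$ has a continuous version, and the convergence is stable in $\Cc$. We use this without further comment.

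\subsection{Proofs of Theorems \ref{them1} and \ref{them2} and Corollary \ref{cor}}

Put $\gamma_t:=\sup_{0\le u\le t}\|g_u\|/\alpha_u$. Since $\ell$ is nondecreasing, \eqref{neg} and \eqref{varbound} give, for $s,t\ge0$,
\begin{equation}\label{gbound}
\|g_{t-s}\|\le c(1+\gamma_t)\e^{-\lambda_1s/2}\alpha_t,\qquad
\sup_x\pp_{\delta_x}[Z_t^2]\le c(1+\gamma_t)^2\alpha_t^2 .
\end{equation}

\noindent\textit{Step 1: approximation.} Suppose $g_t/\alpha_t\to0$ b.p., so that $\gamma_\infty<\infty$. For $j\le k$, let $t_j=t_j^n\to\infty$ and let $\theta_j=\theta_j^n$ be bounded. The variable $\sum_j\theta_jZ_{t_j}/\alpha_{t_j}$ has kernel
\[
G^n_s=\sum_j\theta_jg_{t_j-s}/\alpha_{t_j}.
\]
Condition (d) of Proposition \ref{prop:main} holds with $p=2$, by \eqref{gbound} and $\alpha_{t-s}\le\alpha_t$. Condition (a) holds because $|\chi|\le\vartheta/2$ and $\sigma_t=O(\alpha_t)$. Hence \eqref{conv} holds, whether or not (Lin) does. If $\|g_t\|=o(\alpha_t)$, the uniform statement of the proposition applies as well.

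\smallskip
\noindent\textit{Step 2: sufficiency.} Let $F(y)=y^2\wedge|y|^3$. Then $|\e^{\ii y}-1-\ii y+y^2/2|\le F(y)$ and $F(\sum_j\theta_jy_j)\le c\sum_jF(y_j)$. Therefore
\[
\Big|I_n(0,\infty)+\frac12\sum_{i,j}\theta_i\theta_j\frac{C(t_i,t_j)}{\alpha_{t_i}\alpha_{t_j}}\Big|
\le c\sum_j\int F\,\ud\Lambda_{t_j}
\le c\,\epsilon+c\sum_j\int_{|y|>\epsilon}y^2\Lambda_{t_j}(\ud y).
\]
Under (Lin) the left side tends to zero. With Step 1, this proves Theorem \ref{them2}(i) and the ``if'' parts of Theorem \ref{them1}(i) and (ii).

\smallskip
\noindent\textit{Step 3: necessity of the condition on the mean.} We first show that uniform convergence of $\Delta_t$ forces $\gamma_\infty<\infty$. Otherwise, choose $t_n\le n$ and $x_n\in E$ with $|g_{t_n}(x_n)|/\alpha_{t_n}\ge\gamma_n/2\to\infty$. Necessarily $t_n\to\infty$. Let $V_n$ be $Z_{t_n}/\alpha_{t_n}$ under $\pp_{\delta_{x_n}}$. The hypothesis gives $\limsup_n|1-\mathrm E[\e^{\ii\theta V_n}]|\le c\theta^2$ for every $\theta$, so $(V_n)$ is tight by \eqref{trunc}. Thus $V_n/\gamma_n\to0$ in probability. This sequence is bounded in $L^2$ by \eqref{gbound}, so its means tend to zero. But these means have modulus at least $1/2$, a contradiction.

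So in both (i) and (ii) we may assume $\gamma_\infty<\infty$. By \eqref{gbound},
\[
\big|\pp_{\delta_x}[\e^{\ii\theta Z_t/\alpha_t}]-\e^{\ii\theta g_t(x)/\alpha_t}\big|\le c\theta^2 .
\]
The second term in $\Delta_t$ is real. Taking imaginary parts, we get for small $\theta>0$
\[
|g_t(x)|/\alpha_t\le c\theta+2|\Delta_t(x,\theta)|/\theta .
\]
Let $t\to\infty$ and then $\theta\downarrow0$. This gives $g_t/\alpha_t\to0$, uniformly in case (i) and pointwise in case (ii).

\smallskip
\noindent\textit{Step 4: necessity of {\rm(Lin)}.} Step 1 now applies. Fix $x$, and put
\[
\phi(z):=\pp_{\delta_x}[\e^{zW}],\qquad z_t:=\int_0^\infty\e^{\lambda_1s}\Psi[\theta g_{t-s}/\alpha_t]\,\ud s,\qquad z_t':=-\frac{\theta^2\sigma_t^2}{2\alpha_t^2}.
\]
Then $\phi(z_t)-\phi(z_t')\to0$. Both points lie in the closed left half-plane and have modulus at most $c\theta^2$. On that half-plane $\phi$ is $C^1$, and $\phi'(0)=\varphi(x)>0$. Hence $|\phi(z)-\phi(z')|\ge\frac12\varphi(x)|z-z'|$ near zero. For a fixed small $\theta>0$ we conclude that
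\[
\re(z_t-z_t')=\int\big(\cos\theta y-1+\theta^2y^2/2\big)\Lambda_t(\ud y)\to0 .
\]
The integrand is nonnegative, and on $\{|y|>\epsilon\}$ it is at least a positive multiple of $y^2$. So (Lin) holds.

\smallskip
\noindent\textit{Step 5: proof of Theorem \ref{them1}{\rm(iii)} and {\rm(iv)}.} Write the integral in (Lin) as $\int_0^\infty J_t(s)\,\ud s$, and put $\tau(y):=\int\tp(\ud x)\int_{\nu(1)>y}\nu(1)^2H(x,\ud\nu)$. For each $s$, $J_t(s)\to0$ by dominated convergence. By \eqref{gbound}, there is $c_\epsilon>0$ such that
\[
J_t(s)\le\frac{\e^{\lambda_1s}\|g_{t-s}\|^2}{\alpha_t^2}\,\tau(c_\epsilon\e^{\lambda_1s/2})\le c\,\tau(c_\epsilon\e^{\lambda_1s/2}).
\]
Under (a) the last function is integrable in $s$, and dominated convergence applies. Under (b), the first inequality and \eqref{neg} give $\int_K^\infty J_t(s)\ud s\le c\,\tau(c_\epsilon\e^{\lambda_1K/2})$, which is small for large $K$, while $\int_0^KJ_t(s)\ud s\to0$. Under (c), the integral in (Lin) is at most
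\[
\ell(0)^{-2}\int_\R\e^{-\lambda_1u}\ud u\int\tp(\ud x)\int\nu(g_u)^21_{\{|\nu(g_u)|>\epsilon\alpha_t\}}H(x,\ud\nu),
\]
which tends to zero by dominated convergence. Part (iv) is proved in Appendix \ref{A2}.

\smallskip
\noindent\textit{Step 6: proof of Theorem \ref{them2}{\rm(ii)}.} By \eqref{T} and \eqref{neg}, $\|\dot g_{t-s}\|\le c\e^{-\lambda_1s/2}\alpha_t$. So \eqref{varbound} and \eqref{T} give $\pp_\mu[\dot Z_t^2]=O(\alpha_t^2)$, and Lemma \ref{lem:tight} applies. Taking $\mu=\tp$ shows that the functions $(s,s')\mapsto C(t+s,t+s')/\alpha_t^2$ are locally bounded and locally equicontinuous as $t\to\infty$. This gives the subsequences. The finite-dimensional convergence follows from Steps 1 and 2, since the ratios $\alpha_{t_n+s}/\alpha_{t_n}$ are bounded.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Integrating the hypothesis gives, uniformly on $E$ as $u\to\infty$,
\[
\hat g_u=u^r\Big(\sum_j\frac{\e^{\ii\omega_ju}h_j}{\lambda_1/2+\ii\omega_j}+o(1)\Big).
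\]
So $\alpha_t=\e^{\lambda_1t/2}(1+t)^{r+1/2}$ is a norming and $\|g_t\|=o(\alpha_t)$. Condition (b) of Theorem \ref{them1}(iii) and \eqref{T} also hold. Finally,
\[
\e^{-\lambda_1(t+(s+s')/2)}C(t+s,t+s')=\int_{-\infty}^t\tp\big(\vartheta[\hat g_{u+s},\overline{\hat g_{u+s'}}]\big)\ud u .
\]
Since $\int_0^tu^{2r}\e^{\ii\omega u}\ud u=O(t^{2r})$ for $\omega\ne0$, only the diagonal terms survive division by $t^{2r+1}$. Take real parts and apply Theorem \ref{them2}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{them3}}

The derivative of $\e^{\ii y}-\ii y$ has modulus at most $2\wedge|y|$. It follows that $\|\chi[\epsilon h]-\chi[\epsilon h']\|\le2\Phi(\epsilon)\|h-h'\|$ whenever $\|h\|,\|h'\|\le1$. Consequently, under (D$_p$),
\begin{equation}\label{cont}
\epsilon_n\downarrow0,\quad h_n\rightrightarrows h\quad\Longrightarrow\quad\epsilon_n^{-p}\Psi[\epsilon_nh_n]\to\Psi_*[h].
\end{equation}
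Also $\Psi_*$ is positively homogeneous of degree $p$, and $|\Psi[h]|\le c\|h\|^p$ on bounded sets.

Potter's bounds \cite[Theorem 1.5.6]{BGT} give $R(u-s)\le c(1+s)^{|r|+1}R(u)$ for $0\le s\le u$. Write $M_u[f_0]=\int_0^uT_{u-s}f_0\,\ud s$ and use dominated convergence. For $\lambda>0$ this gives
\begin{equation}\label{abel}
\e^{-\lambda t}T_tf_0/R(t)\rightrightarrows f^*\quad\Longrightarrow\quad\e^{-\lambda u}g_u/R(u)\rightrightarrows f^*/\lambda .
\end{equation}

\noindent\textit{Part (i).} Put $\omega(u):=\e^{-\lambda_1\lfloor u\rfloor/p}\|T_{\lfloor u\rfloor}f_0\|$. Then $\omega\in L^p(0,\infty)$ and $\omega(u)\to0$. For $u\ge0$,
\[
\|\hat g_u\|\le c\e^{-\lambda_1u/p}+c\int_0^u\e^{-\lambda_1(u-v)/p}\omega(v)\,\ud v .
\]
By Young's inequality and \eqref{neg}, $u\mapsto\|\hat g_u\|$ is bounded, belongs to $L^p(\R)$, and tends to zero as $u\to\infty$.

Put $h_u:=\sum_j\theta_j\hat g_{s_j-u}$. The variable $\sum_j\theta_j\e^{-\lambda_1(t+s_j)/p}Z_{t+s_j}$ has kernel $\e^{-\lambda_1s/p}h_{s-t}$, which satisfies (a) and (d) of Proposition \ref{prop:main}. Substitute $s=t+u$ and write $\epsilon=\e^{-\lambda_1(t+u)/p}$. By dominated convergence,
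\[
I(0,\infty)=\int_{-t}^\infty\epsilon^{-p}\Psi[\epsilon h_u]\,\ud u\longrightarrow\int_\R\Psi_*[h_u]\,\ud u .
\]
As a function of $(\theta_j)$, the limit is a limit of characteristic exponents and is continuous at zero. It therefore defines a process $S$. This process is stationary by translation invariance of the integral, and strictly $p$-stable by homogeneity. Homogeneity also identifies the limit in \eqref{conv} as the characteristic function of $W^{1/p}S$. This proves finite-dimensional convergence.

\smallskip
\noindent\textit{Part (ii).} We treat both time scales at once. Let $t_j=ts_j+v_j$ with $s_j>0$ and $v_j\ge0$. The variable $\sum_j\theta_j\e^{-\lambda_1t_j/p}Z_{t_j}/(t^{1/p}R(t))$ has kernel
\[
G_s=t^{-1/p}\e^{-\lambda_1s/p}h_{t,s},\qquad h_{t,s}:=R(t)^{-1}\sum_j\theta_j\hat g_{t_j-s}.
\]
Extend $R$ by setting $R(u)=\e^{(\beta-\lambda_1/p)u}$ for $u<0$. By \eqref{abel} and \eqref{neg}, $\|\hat g_u\|\le cR(u)$ on $\R$. Since $r>-1/p$, we have $\sup_{u\le t_j}R(u)=o(t^{1/p}R(t))$. Hence (d) holds.

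Substitute $s=ty$ and write $\epsilon=t^{-1/p}\e^{-\lambda_1ty/p}$. Then
\[
I(0,\infty)=\int_0^\infty\epsilon^{-p}\Psi[\epsilon h_{t,ty}]\,\ud y .
\]
For $y>0$ outside $\{s_j\}$, \eqref{abel} and \eqref{neg} give
\[
h_{t,ty}\rightrightarrows k(y)f^*,\qquad k(y):=\frac p{\lambda_1}\sum_j\theta_j(s_j-y)^r1_{\{y<s_j\}} .
\]
The integrand is bounded by $c\sum_j(R(t_j-ty)/R(t))^p$. The $j$th term converges almost everywhere to $(s_j-y)^{pr}1_{\{y<s_j\}}$. By Karamata's theorem \cite[Proposition 1.5.8]{BGT}, its integral converges to the integral of this limit:
\[
\frac1{tR(t)^p}\int_{-\infty}^{t_j}R(u)^p\,\ud u\longrightarrow\frac{s_j^{1+pr}}{1+pr}.
\]
So (a) holds. By \eqref{cont} and the generalised dominated convergence theorem,
\[
I(0,\infty)\longrightarrow\int_0^\infty\Psi_*[k(y)f^*]\,\ud y,
\]
which is the characteristic exponent of $\int k\,\ud L$. Taking all $s_j=1$, or all $v_j=0$, gives the two finite-dimensional statements.

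\smallskip
\noindent\textit{Part (iii).} Since $R(t+s)/R(t)\to1$, we have $T_sf^*=\e^{\lambda s}f^*$. So $\e^{-\lambda s}X_s(f^*)$ is a linear martingale, and it converges in $L^q$ by Lemma \ref{lem:Lq}. The variable $Z_t/(\e^{\lambda t}R(t))-W^{f^*}/\lambda$ has kernel
\[
G_s=\frac{g_{t-s}}{\e^{\lambda t}R(t)}-\frac{\e^{-\lambda s}f^*}{\lambda}.
\]
By \eqref{abel}, $\|G_s\|\to0$ locally uniformly in $s$. Fix $\beta'\in(\lambda_1/p,\lambda\wedge\beta)$. Potter's bound for $s\le t$ and \eqref{neg} for $s>t$ give $\|G_s\|\le c\e^{-\beta's}$. By Lemma \ref{lem:Lq}, the variable tends to zero in $L^q$.

\smallskip
\noindent\textit{Tightness.} In the three cases, let $\alpha_t$ be $\e^{\lambda_1t/p}$, $\e^{\lambda_1t/p}t^{1/p}R(t)$ and $\e^{\lambda t}R(t)$, respectively. For $1<q<p$, Lemma \ref{lem:Lq} and \eqref{neg} give in each case
\[
\|\dot Z_t\|_{L^q}\le c\,\e^{\lambda_1t/p}+c\sup_{0\le u\le t}\|T_uf_0\|+c\Big(\int_0^t\e^{\lambda_1(t-u)}\|T_uf_0\|^p\ud u\Big)^{1/p}=O(\alpha_t).
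\]
So Lemma \ref{lem:tight} applies. In case (iii), tightness and convergence in probability at each fixed $s$ give the locally uniform convergence.\qed

\begin{remark}
The finite-dimensional argument for (ii) applies verbatim to $\dot Z_t$, with $\dot g$ in place of $g$ and without the factor $p/\lambda_1$. For $p=2$, it gives the critical central limit theorem of \cite{Yang25} for $X_t(f)$ without the fourth moment condition imposed there when $r>0$.
\end{remark}

\subsection{Proof of Theorem \ref{them4}}

\noindent\textit{Part (i).} Take $\mu=\tp$ and $h_u=\sum_j\theta_j\hat g_{s_j-u}$. As before, the kernel is $\e^{-\lambda_1s/2}h_{s-t}$. With $\epsilon=\e^{-\lambda_1(t+u)/2}$, put
\[
q_{t,u}:=1_{\{u>-t\}}\epsilon^{-2}\chi[\epsilon h_u],\qquad q_u:=-\tfrac12\vartheta[h_u].
\]
Since $\varsigma^2<\infty$, the function $q$ belongs to $L^1(\ud u\otimes\tp)$. By \eqref{chi} and dominated convergence, $q_{t,\cdot}\to q$ in this space. So (a) of Proposition \ref{prop:main} holds, and $I(0,\infty)\to\int_\R\tp(q_u)\,\ud u$.

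We have $\tp(g_u)=-\tp(f)/\lambda_1$ for $u\ge0$, so $\Xi_0\to0$. Also $\int_{-t}^{K-t}\tp(|q_u|)\,\ud u\to0$. Together with \eqref{linear}, these facts give (b).

For (c), consider the seminorms
\[
N_s(h):=\pp_{\tp}\big[|\e^{-\lambda_1s}X_s(h)-\tp(h)W|\big]\le2\tp(|h|).
\]
By Lemma \ref{lem:lln}, $N_s(h)\to0$ for bounded $h$, and hence for all $h\in L^1(\tp)$. Therefore
\[
\mathcal E_t(K)\le2\int_\R\tp(|q_{t,u}-q_u|)\,\ud u+\int_{-t}^\infty N_{t+u}(q_u)\,\ud u\to0 .
\]
This proves finite-dimensional convergence. Under the additional hypothesis, \eqref{var} gives
\[
\e^{-\lambda_1t}\pp_{\tp}[\dot Z_t^2]\le\lambda_1^{-1}\tp(f)^2\tp(\vartheta[\varphi])+\int_0^\infty\e^{-\lambda_1u}\tp(\vartheta[T_u\tilde f])\,\ud u<\infty,
\]
and Lemma \ref{lem:tight} applies.

\smallskip
\noindent\textit{Part (ii).} Fix $N>0$ and $\theta\ne0$. Under $\pp_\nu$, the nonnegative vector $(Y_N(f^+),Y_N(f^-),W)$ has a Laplace exponent of the form $\nu(U)$ with $U$ bounded. This follows from \eqref{laplace}, the Markov property and bounded convergence. The analytic continuation in Step 1 of Appendix \ref{A1} then gives
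\[
|\pp_\nu[\e^{\ii\epsilon Z_N}]|=\e^{-\nu(k_\epsilon)},\qquad k_\epsilon(x):=-\log|\pp_{\delta_x}[\e^{\ii\epsilon Z_N}]|\ge0 .
\]
Use $-\log y\ge(1-y^2)/2$, symmetrisation and Fatou's lemma to get
\[
\liminf_{\epsilon\to0}\epsilon^{-2}k_\epsilon(x)\ge\tfrac12V_N(x),\qquad V_N(x):=\Var_{\delta_x}(Z_N)\in[0,\infty].
\]
By \eqref{var}, $\e^{-\lambda_1N}\tp(V_N)$ increases to $\varsigma^2=\infty$ as $N\to\infty$.

Take $\epsilon=\theta\e^{-\lambda_1t/2}$, and for $m>0$ put $w_m:=(\theta^2V_N/2)\wedge m$. Then $(\e^{\lambda_1t}k_\epsilon)\wedge w_m\to w_m$ b.p. Given $\F_{t-N}$, the variable $Z_t-Y_{t-N}(f)$ has the law of $Z_N$ under $\pp_{X_{t-N}}$. Let $\zeta$ be bounded and $\F_K$-measurable for some $K$. Lemma \ref{lem:lln} gives
\[
\limsup_{t\to\infty}\big|\pp_\mu[\zeta\e^{\ii\epsilon Z_t}]\big|
\le\limsup_{t\to\infty}\pp_\mu\big[|\zeta|\e^{-X_{t-N}(k_\epsilon)}\big]
\le\pp_\mu\big[|\zeta|\exp\big(-\e^{-\lambda_1N}\tp(w_m)W\big)\big].
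\]
As $m\to\infty$ and then $N\to\infty$, the right side tends to $\pp_\mu[|\zeta|;W=0]$. By approximation in $L^1$, the resulting bound holds for $\zeta=1_{\{W>0\}}$.

Let $Q_t$ be the law of $\e^{-\lambda_1t/2}Z_t$ restricted to $\{W>0\}$. We have shown that its Fourier transform $\hat Q_t(\theta)$ tends to zero for each $\theta\ne0$. Esseen's concentration inequality now gives, for every $y>0$,
\[
\sup_{z\in\R}Q_t([z-y,z+y])\le c\,y\int_{-1/y}^{1/y}|\hat Q_t(\theta)|\,\ud\theta\to0 .
\]
This proves (ii).\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:dynkin}}\label{A1}

\noindent\textit{Step 1: the complex cumulant equation.} For bounded complex $h$ with $\re h\ge0$, put
\[
\psi_0(h)(x):=b(x)h(x)^2+\int\big(\e^{-\nu(h)}-1+\nu(h)\big)H(x,\ud\nu).
\]
Then $\psi=-B+\psi_0$, and $\chi[h]=\psi_0(-\ii h)$ for real $h$. Since $|1-\e^{-z}|\le2\wedge|z|$ for $\re z\ge0$, the map $\psi_0$ is bounded and Lipschitz on bounded sets. For $h,h'\ge0$, the function $U$ in \eqref{laplace} satisfies
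\begin{equation}\label{mild}
U_t=T_th+M_t[h']-\int_0^tT_{t-s}\psi_0(U_s)\,\ud s .
\end{equation}
Indeed, by \eqref{laplace}, \eqref{mean} and Fubini's theorem, both sides solve
\[
V_t=P_th+\int_0^tP_{t-s}\big(h'-\psi_0(U_s)+BV_s\big)\ud s .
\]
This linear equation has only one locally bounded solution, by Gronwall's inequality.

Now let $h,h'\in\Bb$ have arbitrary sign, and put $V^\pm:=X_t(h^\pm)+Y_t({h'}^{\pm})$. By \eqref{laplace}, $(V^+,V^-)$ is infinitely divisible in $[0,\infty)^2$. By the L\'evy--Khintchine formula, its Laplace exponent $U_t(x;z)$ under $\pp_{\delta_x}$ extends continuously to $\re z_1,\re z_2\ge0$, and holomorphically to the interior. The extension satisfies
\[
\re U_t\ge0,\qquad|U_t(x;z)|\le|z_1|\pp_{\delta_x}[V^+]+|z_2|\pp_{\delta_x}[V^-].
\]
It is measurable in $(t,x)$, being the limit of $n(1-\pp_{\delta_x/n}[\e^{-z_1V^+-z_2V^-}])$. By the identity theorem and continuity, \eqref{mild} and the first formula in \eqref{laplace} hold for all such $z$. At $z=(-\ii,\ii)$ they read
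\begin{equation}\label{complex}
\pp_\mu\big[\e^{\ii(X_t(h)+Y_t(h'))}\big]=\e^{-\mu(U_t)},\qquad
U_t=-\ii\big(T_th+M_t[h']\big)-\int_0^tT_{t-s}\psi_0(U_s)\,\ud s .
\end{equation}

\noindent\textit{Step 2: uniform integrability.} The function $\Phi(\epsilon)/\epsilon$ is nondecreasing, so (L) implies $\Phi(\epsilon)=o(\epsilon)$. Apply \eqref{mild} with $h=\epsilon$ and $h'=0$. Uniformly for $s\le t$,
\[
\pp_\mu\big[\e^{-\epsilon X_s(1)}-1+\epsilon X_s(1)\big]\le c\epsilon^2+c\,\Phi(c\epsilon)=o(\epsilon).
\]
Since $\e^{-y}-1+y\ge y/\e$ for $y\ge1$, the family $\{X_s(1):s\le t\}$ is uniformly integrable.

\smallskip
\noindent\textit{Step 3: short increments.} Let $[v,w]\subset[u,t]$ have length $\delta$, and suppose its interior contains none of the finitely many times used to define $\Xi$. Then there are $h,h'\in\Bb$, bounded uniformly in $v$ and $w$, such that
\[
\Xi_w-\Xi_v=\int_v^wX_s(h')\,\ud s+X_w(h)-X_v(G_v),\qquad G_s=T_{w-s}h+M_{w-s}[h']\quad(v\le s<w).
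\]
By \eqref{complex}, $U_s=-\ii G_{w-s}+O(\delta)$ uniformly for $0<s\le\delta$. Substituting this back into \eqref{complex}, and using the Lipschitz property of $\psi_0$, we get
\[
-U_\delta-\ii G_v=\int_v^wT_{s-v}\chi[G_s]\,\ud s+O(\delta^2).
\]
By the Markov property, $\pp_\mu[\e^{\ii(\Xi_w-\Xi_v)}\mid\F_v]=\e^D$, where $\re D\le0$, $|D|\le c\delta X_v(1)$ and
\[
D=\int_v^w\pp_\mu[X_s(\chi[G_s])\mid\F_v]\,\ud s+O(\delta^2)X_v(1).
\]
We have $|\e^D-1-D|\le2(|D|\wedge|D|^2)$, and the expectation of the right side is $o(\delta)$ by Step 2. Thus, uniformly over $v$ and over $\F_v$-measurable $\zeta$ with $|\zeta|\le1$,
\begin{equation}\label{short}
\pp_\mu\big[\zeta(\e^{\ii(\Xi_w-\Xi_v)}-1)\big]=\int_v^w\pp_\mu[\zeta X_s(\chi[G_s])]\,\ud s+o(\delta).
\end{equation}
The same argument on $[v,s]$ gives $\pp_\mu[|\e^{\ii\Xi_s}-\e^{\ii\Xi_v}|^2]\le c\delta$ for $s\in[v,w]$. By Step 2 again,
\[
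\pp_\mu\big[|\e^{\ii\Xi_s}-\e^{\ii\Xi_v}|X_s(1)\big]=o(1)\quad\text{uniformly}.
\]
Now let $\zeta$ be bounded and $\F_u$-measurable. Apply \eqref{short} with $\zeta\e^{\ii\Xi_v}$ in place of $\zeta$, and replace $\e^{\ii\Xi_v}$ by $\e^{\ii\Xi_s}$ in the integral. Summing over partitions of $[u,t]$ whose mesh tends to zero gives \eqref{dynkin}.

\smallskip
\noindent\textit{Step 4: the variance.} Denote the left and right sides of \eqref{var} by $v_1$ and $v_2$. By \eqref{dynkin} and \eqref{chi},
\[
1-\pp_\mu[\cos\theta(\Xi_t-\Xi_u)]\le\theta^2v_2/2 .
\]
Fatou's lemma as $\theta\to0$ gives $v_1\le v_2$.

Conversely, suppose $v_1<\infty$. The increments of $\Xi$ over any partition of $[u,t]$ are then orthogonal in $L^2$. Use $y^2/2\ge1-\cos y$ on each increment, and apply \eqref{short} to $\theta\Xi$ with $\zeta=1$. Letting the mesh tend to zero gives
\[
\theta^2v_1/2\ge\int_u^t\mu\big(T_s(-\re\chi[\theta G_s])\big)\ud s .
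\]
Divide by $\theta^2$ and apply Fatou's lemma to obtain $v_1\ge v_2$.\qed

\subsection{Proof of Theorem \ref{them1}(iv)}\label{A2}

Fix $\gamma<\gamma'<1$. Let $E=(0,1]\times\{-1,1\}$, and let $\pi$ be the product of $\gamma'x^{\gamma'-1}\ud x$ with the uniform law on $\{-1,1\}$. From $(x,j)$, the motion changes the sign $j$ at rate $x/2$, and jumps to a $\pi$-distributed point at rate $2$. (It resembles the house of cards model considered in \cite{CZ}.) Take $a=-4$, $b=0$ and $\eta=0$. At $z=(x,j)$, let $H(z,\cdot)$ put mass $\e^{-2/x}$ on the measure $\e^{1/x}\delta_z$.

Then $T_t=\e^{4t}P_t$, so (H2) holds with $\lambda_1=4$, $\varphi=1$ and $\tp=\pi$. We have $\vartheta[h]=h^2$, so (M2) holds. Moreover,
\[
\int\pi(\ud z)\int\nu(1)^2(\log^+\nu(1))^\gamma H(z,\ud\nu)=\int_0^1\gamma'x^{\gamma'-\gamma-1}\ud x<\infty .
\]

Let $f(x,j)=j$. Then $\pi(f)=0$ and $T_uf=j\e^{(2-x)u}$. With the standard centering, $g_u=0$ for $u<0$, and
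\[
g_u(x,j)=j\,\frac{\e^{(2-x)u}-1}{2-x},\qquad u\ge0 .
\]
For $u\ge1$, $|g_u|$ is comparable to $\e^{(2-x)u}$, uniformly in $x$. Hence $\e^{-4u}\pi(g_u^2)\asymp u^{-\gamma'}$, and
\[
\sigma_t^2\asymp\e^{4t}t^{1-\gamma'},\qquad\|g_t\|\le\e^{2t}=o(\sigma_t).
\]
If $1\le u\le t$ and $x\le1/(3t)$, then $|g_u|\ge c\e^{2u}$. For large $t$, the jump size then satisfies $\e^{1/x}|g_u|\ge c\e^{3t}>\sigma_t$. With $\alpha_t=\sigma_t$, it follows that
\[
\int_{|y|>1}y^2\Lambda_t(\ud y)\ge c\,\sigma_t^{-2}\e^{4t}(t-1)(3t)^{-\gamma'},
\]
which is bounded away from zero. So (Lin) fails.\qed

\begin{remark}
If we take $H=0$ and $b=1/2$ instead, then $g$ and $\sigma$ are unchanged and (Lin) is trivial. Theorem \ref{them1} then gives a nondegenerate central limit theorem with normalisation of order $\e^{2t}t^{(1-\gamma')/2}$. Here $\e^{-2t}T_tf$ has norm one and tends to zero pointwise, so the theorems of \cite{Yang26} give only the limit zero.
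\end{remark}

\end{document}
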